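\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\CS}{\mathfrak X_{\mathrm S}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Hg}{H_{\mathrm g}}
\newcommand{\Hc}{H_{\mathrm{crit}}}
\newcommand{\tg}{t_{\mathrm g}}
\newcommand{\xg}{x_{\mathrm g}}
\newcommand{\Mg}{M_{\mathrm g}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Crossing cycles, sliding cycles and escape in symmetric 3D piecewise-linear Filippov systems with a visible--visible two-fold and nonzero divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric class of three-dimensional piecewise-linear Filippov systems, previously classified under a zero-divergence condition, is studied without that condition. The normalized eigenvalues are $\lambda$ and $\mu\pm i$, and $H$ is the inclination of the focal line. For all $\lambda\ne0$ and $\mu>0$, crossing periodic orbits exist exactly when $H$ belongs to an explicit interval, and exactly one of them is symmetric and of simple period. This cycle is stable throughout the interval if and only if $\lambda+\mu\le0$, and it then attracts every crossing-only trajectory. If $0<\mu\le-\lambda$ and sliding has no pseudo-equilibria, the fate of almost every trajectory is determined for every $H$. It converges to a symmetric sliding cycle below the interval, converges to the crossing cycle inside it, and tends to infinity above it. The sliding hypothesis is also necessary for almost-global attraction by the crossing cycle.
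\end{abstract}
\end{frontmatter}

A stable limit cycle describes the long-term behavior of a system only as far as its basin extends. In three dimensions there is no Poincar\'e--Bendixson theorem with which to locate that basin. Filippov systems add a second difficulty, since a trajectory may alternate indefinitely between smooth flights and sliding \cite{Filippov,diBernardo}. Even for piecewise-linear fields, the resulting reinjection is often explored numerically; see, for instance, \cite{Simpson}.

The systems treated here form the class $\CS$ of \cite{Ferreira}. Two affine fields, exchanged by a half-turn, meet along a plane on which their fold lines and focal lines pass through a visible--visible two-fold. After normalization there are four parameters: the real eigenvalue $\lambda$, the real part $\mu$ of the pair $\mu\pm i$, the focal-line inclination $H$, and a shear $\kappa$ that matters only for sliding.

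Earlier work concerns the resonance $\lambda=-2\mu$, where the divergence vanishes and each field has a cubic first integral. Ferreira, Freitas and Medrado \cite{FFM} found symmetric cycles of large amplitude there. Ferreira \cite{Ferreira} determined, for $\mu>0$, the interval of $H$ that carries a simple-period crossing cycle. He proved that this cycle is unique and stable, and that it attracts almost every point when sliding has no pseudo-equilibria. That paper leaves aside nonzero divergence and the asymptotic dynamics for $H$ outside the interval. No later result on either question is known to us.

Both questions are addressed below. Theorem~\ref{thm:crossing} settles the existence of crossing periodic orbits in the whole class. It also replaces the resonance by the inequality $\lambda+\mu\le0$, which is the exact condition for stability along the entire family. Theorem~\ref{thm:global} describes almost every trajectory in this region for every $H$ compatible with nonsingular sliding. Its statements about sliding cycles and escape are new also at zero divergence.

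The normal form and the reduced map are taken from \cite{Ferreira}. So are the idea of an energy quadratic in one section coordinate, whose loss is a sector product, and the scheme used to bound the exceptional set. The estimates in that paper rely on the resonance. They are replaced here by a sign condition on a mixed derivative of the energy loss and by lower bounds for an inverse integrating factor of the sliding field.

Section~\ref{sec:class} states the results. Sections~\ref{sec:map} and~\ref{sec:periodic} construct the reduced map and study its periodic orbits, and Section~\ref{sec:energy} treats crossing-only trajectories. Sections~\ref{sec:sliding} and~\ref{sec:cycle} incorporate sliding. Section~\ref{sec:null} shows that the exceptional set is null.

\section{Filippov class and main results}\label{sec:class}

\subsection{Normal form and sliding field}

Let $\Sigma=\{z=0\}$ and $S(x,y,z)=(-y,-x,-z)$. A system $Z\in\CS$ follows an affine field $X$ in $z>0$ and $Y=S\circ X\circ S$ in $z<0$. By \cite[Proposition~2 and Corollary~1]{Ferreira}, an affine change of coordinates and a positive time rescaling, both preserving the Filippov dynamics, give
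\begin{equation}\label{eq:X}
X=\bigl(\lambda x-\kappa y-\{H[(\lambda-\mu)^2+1]-\lambda\kappa\}z+H,\ \ 2\mu y-(1+\mu^2)z+1,\ \ y\bigr),
\end{equation}
with $\lambda\neq0$, $H>0$ and $H\ne1$. This formula may be read as the definition of the class.

On $\Sigma$ the normal components of $X$ and $Y$ are $y$ and $x$. Trajectories cross where $xy>0$ and slide where $x>0>y$. They leave a fold point $(r,0,0)$, $r>0$, along $X$, and its $S$-image along $Y$. Such a departure is called a \emph{fold launch} of amplitude $r$. As in \cite{Ferreira}, trajectories are stopped at the two-fold, which is the origin. A periodic orbit is \emph{crossing} if it meets $\Sigma$ and does so only at crossing points. It has \emph{simple period} if there are two such points, and it is \emph{symmetric} if it is $S$-invariant.

Set
\[
\nu=-\lambda,\qquad \omega=-(\kappa+\lambda+2\mu),\qquad q=-y,\qquad s=x+q,\qquad d=x-q.
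\]
The Filippov field is $(xX-yY)/s$. In the time $\tau$ defined by $dt=s\,d\tau$, it reads
\begin{align}
x'&=-\nu xd-\omega xq+Hx-q,& q'&=\nu qd-\omega xq+Hq-x,\label{eq:xq}\\
s'&=-\nu d^2-2\omega xq-(1-H)s,& d'&=(1+H-\nu s)d.\label{eq:sd}
\end{align}
Following \cite{Ferreira}, condition (NS) means that this field has no zero in the quadrant $x,q>0$.

\begin{lemma}\label{lem:NS}
Let $\lambda<0$. Then \textup{(NS)} holds if and only if $H<1$ and $\omega\ge0$. If $H<1$ and $\omega<0$, a nonempty open set of initial conditions slides to infinity.
\end{lemma}
\begin{proof}
If $H<1$ and $\omega\ge0$, then $s'<0$. On $d=0$ one has $s'=-s(\omega s/2+1-H)$, which has a positive zero when $\omega(1-H)<0$. In the remaining case, $H>1$ and $\omega\le0$, consider the segment $s=(1+H)/\nu$, on which $d'=0$. There $s'>0$ at $d=0$ and $s'=-2s$ at $d=s$, so the field vanishes in between.

If $\omega<0$ and $s_0$ is large, then on $\{|d|<1,\ s>s_0\}$ one has $s'>1$ and $|d|$ is nonincreasing. Thus $s\to\infty$ on this half-strip. Points slightly above it land in it.
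\end{proof}

\subsection{The main results}

The substitution $(x,y,z,t)\mapsto(-x,-y,z,-t)$ changes the signs of $\lambda,\mu,\kappa$ and fixes $H$. For crossing periodic orbits it therefore suffices to take $\mu\ge0$, with attraction and repulsion exchanged when $\mu<0$. For $\mu>0$, let $\tg$ be the solution in $(\pi,2\pi)$ of $\cos t-\mu\sin t=e^{-\mu t}$, and put
\[
\xg=-e^{\mu\tg}\sin\tg,\qquad \Hg=e^{\lambda\tg},\qquad
\Hc=\frac{\cosh\bigl(\pi(\lambda+\mu)/2\bigr)}{\cosh\bigl(\pi(\lambda-\mu)/2\bigr)}.
\]
Let $\cI$ be the open interval with endpoints $\Hg$ and $\Hc$.

\begin{theorem}\label{thm:crossing}
Let $Z\in\CS$. If $\mu=0$, there is no crossing periodic orbit. If $\mu>0$, the following statements hold.
\begin{enumerate}
\item[(a)] A crossing periodic orbit, with any number of crossings, exists if and only if $H\in\cI$. In that case exactly one of them, $\gamma$, is symmetric and of simple period. Its half-period is the unique solution $t\in(\pi,\tg)$ of
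\begin{equation}\label{eq:closure}
\frac{H-1}{H+1}=\tanh\Bigl(\frac{\lambda t}2\Bigr)\,\frac{\sinh\mu t-\mu\sin t}{\cosh\mu t-\cos t}.
\end{equation}
\item[(b)] If $\lambda>0$ and $H\in\cI$, then $\gamma$ is the only crossing periodic orbit and is a hyperbolic saddle.
\item[(c)] If $\lambda\le-\mu$ and $H\in\cI$, then $\gamma$ is hyperbolic and orbitally asymptotically stable, and it attracts every crossing-only forward trajectory. In particular, it is the only crossing periodic orbit.
\item[(d)] If $-\mu<\lambda<0$, then $\gamma$ is repelling for all $H\in\cI$ close to $\Hc$. If also $|\lambda|\xg>2\cosh(\lambda\tg)$, then asymmetric crossing periodic orbits of simple period exist for some $H\in\cI$. For each fixed ratio $\lambda/\mu\in(-1,0)$, this inequality holds for all large $\mu$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:global}
Let $Z\in\CS$ satisfy $0<\mu\le-\lambda$ and \textup{(NS)}. Outside a set of initial conditions of zero Lebesgue measure, trajectories are defined for all $t\ge0$, avoid the two-fold, and behave as follows.
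\begin{enumerate}
\item[(a)] If $H\le\Hg$, they converge orbitally to a single symmetric periodic orbit. For $H<\Hg$ it consists of two flights and two sliding segments. For $H=\Hg$ it consists of two flights joining fold points.
\item[(b)] If $\Hg<H<\Hc$, they have finitely many sliding segments and converge orbitally to $\gamma$.
\item[(c)] If $H\ge\Hc$, they have finitely many sliding segments and tend to infinity.
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{lem:NS}, the two theorems give the exact range of validity of the classification in \cite{Ferreira}.

\begin{corollary}
Fix $\mu>0$, $\lambda\neq0$ and $\kappa$. The cycle $\gamma$ is orbitally asymptotically stable and attracts almost every point of $\mathbb R^3$, for every $H\in\cI$, if and only if
\[
\lambda+\mu\le0\qquad\text{and}\qquad\kappa+\lambda+2\mu\le0.
\]
\end{corollary}

For $\lambda=-2\mu$ the first inequality is automatic, the second becomes $\kappa\le0$, and $\Hc=1/(2\cosh\pi\mu-1)$. These are the conditions found in \cite{Ferreira}.

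\section{The reduced map}\label{sec:map}

\subsection{The planar flight}

Let $\mu>0$ and $k=e^{-\pi\mu}$. The $(y,z)$-equations in \eqref{eq:X} involve only $\mu$, so the following facts from \cite[Lemmas~2--4 and~8, Proposition~6]{Ferreira} hold for every $\lambda$; see also \cite{Carmona} for general planar half-maps. The $X$-orbit of $(x,y,0)$, $y\ge0$, first returns to $\Sigma$ transversally at a time $t(y)=\pi+\theta(y)$, with second coordinate $-G(y)<0$. The functions $t$ and $G$ are analytic, and $t$ maps $[0,\infty)$ decreasingly onto $(\pi,\tg]$. With $M=e^{\mu t}$ and $\sigma=\mu\sin\theta$,
\begin{gather}
(1+\mu^2)y\sin\theta=\cos\theta-\sigma+M^{-1},\qquad (1+\mu^2)G\sin\theta=\cos\theta+\sigma+M,\label{eq:yG}\\
t'=-M\sin\theta/G,\qquad G'=M^2y/G,\qquad G(0)=\xg.\label{eq:der}
\end{gather}

One quantitative estimate on this flight underlies all the crossing results.

\begin{lemma}\label{lem:planar}
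Put $\delta=My/G$ and $\Gamma=1-\delta-\sigma$. Then
\begin{equation}\label{eq:Gamma}
\Gamma>\frac{4(\mu\theta-\sigma+\sigma^2)}{M+1}>0.
\end{equation}
Moreover, $G'$ increases from $0$ to $1/k$, and $y/G$ increases from $0$ to $k$ with positive derivative.
\end{lemma}
\begin{proof}
Let $w=1+\cos\theta$. From \eqref{eq:yG} and $\sigma^2=\mu^2w(1-\cos\theta)$,
\[
\Gamma=(1-\cos\theta)\frac{M-1+\sigma-\mu^2w}{M-1+\sigma+w}.
\]
Since $w\le\min\{2,\pi-\theta\}$ and $t=2\theta+(\pi-\theta)>3$, the exponential series gives
\[
M-1>2\mu\theta+\mu w\bigl(1+\tfrac94\mu+\tfrac94\mu^2\bigr)\ge2\mu\theta+5\mu^2w.
\]
Deleting $\sigma$ from the numerator and the denominator lowers the fraction. Hence
\[
(M+1)\Gamma>2\mu\theta(1-\cos\theta)+4\sigma^2.
\]
The inequality $\tan(\theta/2)\ge\theta/2$ is equivalent to $\theta(1-\cos\theta)\ge2(\theta-\sin\theta)$, and \eqref{eq:Gamma} follows.

By \eqref{eq:der}, $y(\log G')'=1-2\delta\sigma-\delta^2>1-(\delta+\sigma)^2>0$ and $(y/G)'=(1-\delta^2)/G>0$. As $y\to\infty$, one has $\theta\to0$, $M\to1/k$ and $\delta\to1$, which gives the limits.
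\end{proof}

\begin{lemma}\label{lem:grazing}
With $\Mg=e^{\mu\tg}$, one has $1+\mu\xg<\Mg$ and $\xg^2<2(\Mg^2-1)$.
\end{lemma}
\begin{proof}
At $y=0$,
\begin{equation}\label{eq:graz}
\Mg\sin\theta=\xg,\qquad \Mg\cos\theta=\mu\xg-1.
\end{equation}
Thus $\Mg^2-(1+\mu\xg)^2=\xg(\xg-4\mu)$. If $\xg\le4\mu$, then $\Mg\le1+4\mu^2<e^{\pi\mu}$, which is false. So $\xg>4\mu$, and the first inequality holds. Also $\xg^2<\Mg^2-1+2\mu\xg<\Mg^2-1+\xg^2/2$.
\end{proof}

\subsection{The restoring force}

The function $x-Hy+[\kappa+H(2\mu-\lambda)]z$ is multiplied by $\cE(y)=e^{\lambda t(y)}$ during a flight. Composing the flight with $S$ therefore gives the reduced map
\[
F(x,y)=\bigl(G(y),\ HG(y)-\cE(y)(x-Hy)\bigr),\qquad x>0,\ y\ge0.
\]
An image point of $F$ is called a \emph{landing}. It is a crossing point, a fold point or a sliding point according as its ordinate is positive, zero or negative. Define
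\[
m=G+\cE y,\qquad \chi=\cE G,\qquad \eta=\frac{y+\chi}{m},\qquad f=y+\chi-Hm=m(\eta-H).
\]
Along an orbit $(x_j,y_j)$ of $F$ one has $x_j=G(y_{j-1})$, and so
\begin{equation}\label{eq:rec}
y_{j+1}-y_j=\cE(y_j)\bigl[G(y_j)-G(y_{j-1})\bigr]-f(y_j).
\end{equation}
Equation \eqref{eq:der} also gives
\begin{equation}\label{eq:Eprime}
\cE'G=\nu\cE M\sin\theta.
\end{equation}

\begin{lemma}\label{lem:eta}
The function $\eta$ maps $(0,\infty)$ bijectively onto $\cI$, with $\eta(0)=\Hg$ and $\eta(\infty)=\Hc$. If $\lambda<0$, then $\eta<1$ and $\eta'>0$. If $\lambda>0$, then $\eta>1$ and $\eta'<0$.
\end{lemma}
\begin{proof}
The definition of $\eta$ factors as
\begin{equation}\label{eq:factor}
\frac{\eta-1}{\eta+1}=\tanh\Bigl(\frac{\lambda t}2\Bigr)\frac{1-y/G}{1+y/G}.
\end{equation}
The absolute values of both factors are positive and have negative $y$-derivative, by \eqref{eq:der} and Lemma~\ref{lem:planar}. The end values are $\cE(0)=\Hg$ and $(k+e^{\pi\lambda})/(1+ke^{\pi\lambda})=\Hc$.
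\end{proof}

\section{Classification of crossing periodic orbits}\label{sec:periodic}

Crossing periodic orbits correspond to periodic orbits of $F$ in the open first quadrant. The symmetric ones of simple period correspond to fixed points \cite[Proposition~3]{Ferreira}, that is, to points $(G(y),y)$ with $f(y)=0$. Since the full return map is $F^2$, their Floquet multipliers are the squares of the roots of the characteristic polynomial $P$ of $DF$. Differentiation at the fixed point gives
\begin{equation}\label{eq:P}
P(0)=\cE G',\qquad P(1)=f'=m\eta',\qquad P(-1)=1+\cE G'-\cE'G+Hm'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}, except part \textup{(c)}]
Let $(y_j)$ be a positive periodic solution of \eqref{eq:rec}. Since $G$ is increasing, evaluation at a largest and at a smallest term gives
\begin{equation}\label{eq:max}
f(\max y_j)\ge0\ge f(\min y_j).
\end{equation}
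So $f$ has a positive zero. For $\mu=0$ the recurrence holds with $G(y)=y$, and $f=(1-H)(1+\cE)y$ has no such zero. For $\mu>0$, Lemma~\ref{lem:eta} shows that a positive zero $y_*$ exists exactly when $H\in\cI$, and that it is unique. Substituting \eqref{eq:yG} in \eqref{eq:factor} gives \eqref{eq:closure}. This proves (a).

If $\lambda>0$, then $\eta$ decreases, and \eqref{eq:max} gives $\max y_j\le y_*\le\min y_j$. Also $P(0)>0>P(1)$, so one root lies in $(0,1)$ and the other exceeds $1$. This proves (b).

Let $0<\nu<\mu$. As $H\uparrow\Hc$, one has $y_*\to\infty$, $P(0)\to e^{\pi(\mu-\nu)}>1$ and $\cE'G\to0$. Eventually $P(0)>1$ and $P(\pm1)>0$, so both roots lie outside the closed unit disk.

For positive $a\ne b$, the points $(G(b),a)$ and $(G(a),b)$ form a two-cycle of $F$ exactly when
\[
Hm(a)=b+\cE(a)G(b),\qquad Hm(b)=a+\cE(b)G(a).
\]
These equations hold for some $H>0$ if and only if
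\[
\Xi(a,b):=m(b)[b+\cE(a)G(b)]-m(a)[a+\cE(b)G(a)]=0.
\]
Now $\Xi(a,a)=0$ and $\partial_b\Xi(a,a)=m(a)P(-1)$, where $P$ is evaluated at $y=a$, $H=\eta(a)$. The value $P(-1)$ is positive for large $a$. At $a=0$ it equals $1-\nu\Hg\xg+\Hg^2$, which is negative if $\nu\xg>2\cosh(\nu\tg)$. In that case $a\mapsto\Xi(a,a+\varepsilon)$ changes sign for small $\varepsilon>0$. A zero gives an asymmetric orbit of simple period, and the corresponding $H$ lies in $\cI$ by (a).

Finally, \eqref{eq:graz} gives $(1+\mu)\xg\ge\Mg-1$. If $\nu=\varrho\mu$ with $\varrho\in(0,1)$ fixed, then for large $\mu$
\[
\nu\xg\ge\frac{\varrho\mu}{1+\mu}(\Mg-1)>2\Mg^{\varrho}\ge2\cosh(\nu\tg).\qedhere
\]
\end{proof}

\section{Global convergence of crossing trajectories}\label{sec:energy}

In the rest of the paper $0<\mu\le\nu$. Put $\epsilon=e^{-\pi\nu}\le k$ and $E=\Hg$. Then
\begin{equation}\label{eq:basic}
\epsilon^2<E\le\cE<\epsilon,\qquad \cE M\le1,\qquad \Hc=\frac{k+\epsilon}{1+k\epsilon}\le\frac{2k}{1+k^2}<1.
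\end{equation}

\subsection{The sector estimate}

\begin{lemma}\label{lem:sector}
One has $\cE G'<\chi'<1$. If $0<H\le\Hc$, the function
\[
\psi_0=y-\chi+H(\cE y-\epsilon^2G)
\]
has positive derivative on $[0,\infty)$.
\end{lemma}
\begin{proof}
Let $\alpha=\nu-\mu$. By \eqref{eq:der} and \eqref{eq:Eprime}, $\cE'>0$ and $\chi'=e^{-\alpha t}(1-\Gamma+\alpha\sin\theta)$. Hence $1-\chi'\ge e^{-\alpha t}\Gamma>0$. Put
\[
A_1=kG'=e^{\mu\theta}\delta<1,\qquad A_2=e^{-\mu\theta}(1+\delta\sigma).
\]
Then $(\cE y)'=\cE(1+\nu\delta\sin\theta)\ge ke^{-\alpha t}A_2$. Since $t<2\pi$, also $\epsilon^2G'\le ke^{-\alpha t}A_1$. Therefore
\[
\psi_0'\ge e^{-\alpha t}\bigl[\Gamma-Hk(A_1-A_2)\bigr].
\]
Only the case $A_1>A_2$ needs attention. From $\delta<1-\sigma$ one gets $A_2/A_1\ge e^{-2\mu\theta}(1+2\sigma)$, so
\[
A_1-A_2\le\log(A_1/A_2)\le2(\mu\theta-\sigma+\sigma^2).
\]
By \eqref{eq:basic}, $Hk\le2/(e^{2\pi\mu}+1)\le2/(M+1)$. Now apply \eqref{eq:Gamma}.
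\end{proof}

From now on $x$, $y$ and $q$ are measured in units of $\xg$, so that $G(0)=1$. The formulas for $F$, $G'$ and $\cE'G$ keep their form. In \eqref{eq:xq} and \eqref{eq:sd}, $\nu$ is replaced by $n=\nu\xg$, and $\omega$ by $\omega\xg$, which is again written $\omega$. Lemma~\ref{lem:grazing} and Bernoulli's inequality give $1+n\le(1+\mu\xg)^{\nu/\mu}<1/E$, that is,
\begin{equation}\label{eq:En}
E(1+n)<1.
\end{equation}

\subsection{The energy}

Let $0<H<\Hc$. If $H\in\cI$, let $y_*$ be the zero of $f$; if $H\le E$, let $y_*=0$. Define
\[
c=\tfrac12H(1+\epsilon^2),\qquad b=\tfrac12\psi_0(y_*),\qquad a(y)=y-cG(y)-b.
\]
Then $\psi:=2a-f$ equals $\psi_0-\psi_0(y_*)$. By Lemmas~\ref{lem:eta} and~\ref{lem:sector},
\[
\Phi:=f\psi>0\qquad\text{for }y\ge0,\ y\ne y_*.
\]
Moreover, $b\ge\psi_0(0)/2=-(E+H\epsilon^2)/2\ge-E$. For $x\ge1$ and $y\in\mathbb R$, set
\[
V(x,y)=U(x)+(y-cx-b)^2,\qquad\text{where}\quad U(1)=0,\quad U'\circ G=2\bigl[ca+\cE(f-a)\bigr].
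\]

\begin{proposition}\label{prop:diss}
If $x\ge1$ and $0\le y\le x$, then $F(x,y)$ lies in the cone $\mathcal K=\{x\ge1,\ y\le x\}$, and
\[
V(F(x,y))\le V(x,y)-\Phi(y).
\]
\end{proposition}
\begin{proof}
The first assertion follows from $x-Hy\ge0$. Put $B=Hm-cG-b$, so that $B-\cE G=a-f$. The energy loss is
\[
W(x,y)=U(x)-U(G(y))+(y-cx-b)^2-\bigl(B(y)-\cE(y)x\bigr)^2.
\]
On the curve $x=G(y)$ one has $W=a^2-(a-f)^2=\Phi$, and $W_x=0$ by the choice of $U$. Next,
\begin{align*}
-\tfrac12W_{xy}&=c-(\cE B)'+2\cE\cE'x\\
&=(H-c)(1-\chi')+H(\epsilon^2-\cE^2)+\cE'\bigl[2\cE(x-Hy)+b\bigr].
\end{align*}
The first term is positive. By \eqref{eq:Eprime},
\[
\epsilon^2-\cE^2=\cE^2(e^{2\nu\theta}-1)\ge2\nu\theta e^{\mu\theta}\cE^2\ge2k\cE\cE'G\ge2k\cE\cE'.
\]
In the region considered, $x-Hy\ge1-H$ and $b\ge-\cE$. Since $H\le2k$,
\[
-\tfrac12W_{xy}>\cE\cE'\bigl[1-2H(1-k)\bigr]\ge\cE\cE'(1-2k)^2\ge0.
\]
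The curve $x=G(y)$ lies in this region, and each vertical or horizontal section of the region is an interval that meets the curve. Integration in $y$ from the curve shows that $W_x$ has the sign of $x-G(y)$. Thus $W(x,y)\ge W(G(y),y)=\Phi(y)$.
\end{proof}

\begin{lemma}\label{lem:coercive}
If $H\in\cI$, then $V$ is bounded below and has bounded sublevel sets.
\end{lemma}
\begin{proof}
It suffices to prove that $U\to\infty$. Put $D=\epsilon/k$ and $\bar c=c/k$; then $\bar c<1$ by \eqref{eq:basic}. As $y\to\infty$, $f/y$ tends to $f_\infty=1+D-H(k^{-1}+\epsilon)$, which is positive because $H<\Hc$. Also
\[
\frac{U'(G(y))}{2ky}\longrightarrow(\bar c-D)(1-\bar c)+Df_\infty
=D^2-\bar c^{\,2}+\frac{H(1-D)(1-\epsilon^2)}{2k}.
\]
The first expression is positive if $\bar c\ge D$, and the second is positive if $\bar c<D$.
\end{proof}

\begin{proof}[Proof of part \textup{(c)} of Theorem~\ref{thm:crossing}]
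By \eqref{eq:P} and Lemma~\ref{lem:sector}, $0<P(0)<1$ and $P(\pm1)>0$. Both roots of $P$ therefore lie in the open unit disk.

Along a crossing-only orbit, $u_j=x_j-Hy_j$ satisfies
\[
u_{j+1}=(1-H^2)G(y_j)+H\cE(y_j)u_j.
\]
While $u_j$ is negative it increases by at least $1-H^2$ per step. Once $u_j\ge0$, the next landing lies in $\mathcal K$. Proposition~\ref{prop:diss} and Lemma~\ref{lem:coercive} then show that the orbit is bounded and that $\sum\Phi(y_j)<\infty$. Hence $y_j\to y_*$ and $x_j\to G(y_*)$. The flights depend continuously on their initial points, so the trajectory converges orbitally to $\gamma$.
\end{proof}

\section{Transient sliding}\label{sec:sliding}

Assume (NS) from now on, so that $H<1$ and $\omega\ge0$.

\subsection{The exit map}

By \eqref{eq:sd}, the sign of $d$ is preserved and $s'\le-(1-H)s$. An orbit on the diagonal $d=0$ reaches the two-fold in finite physical time. An orbit with $d>0$ reaches $q=0$ in finite time, for otherwise $s\to0$ while $d<s$ eventually increases. Let $R(x,q)>0$ be its exit amplitude. Since $q'=-R$ at the exit, $R$ is analytic on $0\le q<x$.

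By symmetry, the exit amplitude for $q>x$ is $R(x,q)=R(q,x)$. Set $R=0$ on the diagonal. Because $s$ decreases,
\begin{equation}\label{eq:Rs}
R(x,q)\le x+q.
\end{equation}
The extension is continuous, since an orbit starting near the diagonal follows it until $s$ is small.

For $0\le q<x$, write
\[
N=-x'=nxd+q(1+\omega x)-Hx,\qquad I=1+H+\omega s+\omega^2xq,\qquad p(u)=\frac u{1+H+\omega u}.
\]
Direct differentiation gives
\begin{equation}\label{eq:I}
(\log I)'=2H-\omega s-\frac{2H(1+H)+\omega nd^2}{I}.
\end{equation}
Also $-q'\ge(x-Hq)(1-nq)\ge d(1-nq)$ when $nq<1$. Hence $q$ decreases along any arc that starts with $nq<1$.

As $R$ is a first integral, its gradient is a multiple of $(-q',x')$. Equality of the mixed derivatives, together with $R(x,0)=x$, gives
\begin{equation}\label{eq:D}
\nabla R=\frac{(-q',x')}{\cD},\qquad(\log\cD)'=2H-(n+\omega)s,\qquad \cD=R\ \text{ at the exit}.
\end{equation}
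Here $2H-(n+\omega)s$ is the divergence of the sliding field. Call a positive function $\Lambda$ along an arc a \emph{minorant} if $\Lambda=R$ at the exit and $(\log\Lambda)'\ge2H-(n+\omega)s$. Every minorant satisfies $\Lambda\le\cD$.

\begin{lemma}\label{lem:slopes}
Let $0\le q<x$.
\begin{enumerate}
\item[(i)] $R_q\le(H-nx)_+$. If $q\le x/2$, then also $R_q\ge-(1+nx)$.
\item[(ii)] With $q_*=x/(1+nx)$, the quotient $R(x,q)/(q_*-q)$ is nondecreasing in $q\in[0,q_*)$.
\end{enumerate}
Consequently, $R(x,q)\ge x-(1+nx)q$ for all $q\ge0$.
\end{lemma}
\begin{proof}
Let $\Lambda=Ip(d)$. Using \eqref{eq:sd}, \eqref{eq:I} and $I\ge1+H+\omega d$,
\[
(\log\Lambda)'-2H+(n+\omega)s\ge\frac{1-H^2+\omega nd(s-d)}{1+H+\omega d}>0.
\]
So $\cD\ge Ip(d)\ge d$. Since $R_q=-N/\cD$ and $-N\le(H-nx)d$, the upper bound in (i) follows. For $q\le x/2$,
\[
dI-(N-nxd)(1+H+\omega d)=(1+H)\bigl[(x-2q)(1+\omega x)+Hx\bigr]\ge0.
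\]
Thus $N\le nxd+Ip(d)\le(1+nx)\cD$, which is the lower bound.

For (ii), note that $nq<1$, and take $\Lambda=xd(1+\omega q)(1-nq)/R$. The logarithmic derivatives of its first two factors are $H-nd-\omega q-q/x$ and $1+H-ns$. Those of the next two are at least $-\omega x$ and $nd$. Hence $\Lambda$ is a minorant. Since $N\le x(1+\omega q)(1+nd)$,
\[
-\frac{R_q}R\le\frac{1+nd}{d(1-nq)}\le\frac1{q_*-q},
\]
where the last step is equivalent to $q_*(1+nd)\le x$. This proves (ii). The final assertion follows from (ii) for $q<q_*$ and is trivial otherwise.
\end{proof}

\subsection{The energy across a sliding segment}

Let $H<\Hc$, and put
\[
\Delta=f(0)=E-H,\qquad L=c+b,\qquad w(r)=H-L-Er.
\]
A fold launch of amplitude $r$ lands at $F(r,0)=(1,H-Er)\in\mathcal K$, where $V=w(r)^2$. Since $\psi(0)=-2L-\Delta\le0$,
\begin{equation}\label{eq:w1}
w(1)=-\Delta-L\le\min\{L,-\Delta/2\}\le\min\{L,c\}.
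\end{equation}
If $H\in\cI$, then $L>0$. If $H\le E$, then $L=-\Delta/2$ and $\Phi(0)=0$.

For $x=1+\xi\ge1$ and $q\ge0$, Proposition~\ref{prop:diss} at $y=0$ gives
\begin{equation}\label{eq:Q}
V(x,-q)\ge\Phi(0)+\cQ(x,q),\qquad \cQ(x,q):=w(x)^2+q^2+2q(L+c\xi).
\end{equation}
The following inequality compares this value with the energy after the next launch.

\begin{lemma}\label{lem:interface}
Let $R=R(x,q)$. Then $w(R)^2\le\cQ(x,q)$ if $H\in\cI$. The same holds for $H\le E$, provided $q\le E$ and $w(R)\ge0$.
\end{lemma}
\begin{proof}
Suppose that $w(R)\ge0$, and put $\bar q=\min\{q,E\}$. Lemma~\ref{lem:slopes} and \eqref{eq:En} give $R\ge x(1-\bar q/E)$, so $w(R)\le w(x)+\bar qx$. Using $\bar q(x^2-1)\le2E\xi x$ and \eqref{eq:w1},
\[
w(R)^2\le w(x)^2+\bar q^2+2\bar qx\,w(1)\le\cQ(x,\bar q).
\]
If $\bar q<q$, then $H\in\cI$ and $L>0$, so $\cQ(x,\bar q)\le\cQ(x,q)$.

Suppose now that $w(R)<0$ and $H\in\cI$. By \eqref{eq:Rs}, $w(R)\ge w(x)-Eq$. Since $\Delta<0$ and $c\ge H\epsilon>E^2$, one has $-Ew(x)\le E(L+E\xi)\le L+c\xi$. Hence $(w(x)-Eq)^2\le\cQ(x,q)$.
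\end{proof}

A trajectory is called \emph{regular} if it meets $\Sigma$, does so first transversally, and never meets the sliding diagonal. After its first contact it is a succession of flights and sliding segments. Each complete flight lasts longer than $\pi$, so the trajectory is defined for all $t\ge0$. Theorem~\ref{thm:global} will be proved for all regular trajectories; Proposition~\ref{prop:null} shows that almost every trajectory is regular.

\begin{proof}[Proof of parts \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:global}]
Let $H\in\cI$. After the first fold launch, all landings lie in $\mathcal K$. Their energy does not increase at a crossing. By \eqref{eq:Q} and Lemma~\ref{lem:interface}, it drops by at least $\Phi(0)>0$ at each further fold launch. Since $V$ is bounded below, there are finitely many launches, and Theorem~\ref{thm:crossing}(c) applies to the tail.

Let $\Hc\le H<1$, so that $f<0$ on $[0,\infty)$. By \eqref{eq:rec}, once $y_{j+1}\ge y_j\ge0$ the ordinates increase forever. A finite limit would be a zero of $f$, so $y_j\to\infty$. For the same reason a positive sequence cannot decrease forever. Thus $y_j\to\infty$ on every crossing-only trajectory, and also after any fold launch with $r\le H/E$.

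A launch with $r>H/E$ is followed by a launch of amplitude at most $Er+1-H$, by \eqref{eq:Rs}. The fixed point of this affine contraction is $(1-H)/(1-E)<1<H/E$. So $r\le H/E$ after finitely many launches. Finally, an adapted distance to the planar focus increases during each flight. The whole trajectory therefore tends to infinity with $y_j$.
\end{proof}

\section{The sliding cycle}\label{sec:cycle}

In this section $0<H\le E$, so $\Delta\ge0$. The functions $f$, $\psi$ and $\Phi$ are increasing, and they are positive for $y>0$.

\subsection{The fold return map}

Label a fold launch of amplitude $r$ by its \emph{depth} $Er-H$. A launch of depth $q\ge0$ lands at $(1,-q)$, and the next launch has depth
\[
\varphi(q)=ER(1,q)-H.
\]
Put $h=(H-n)_+$. Let $q_c=h/(1+\omega-n)$ if $h>0$, and $q_c=0$ otherwise. Then $q_c<H$, so $\beta:=q_c/E\in[0,1)$.

The function $N(1,\cdot)$ is negative on $[0,q_c)$ and positive on $(q_c,1)$, and $N(x,q)\ge xN(1,q/x)$ for $x\ge1$. Lemma~\ref{lem:slopes}(i) therefore gives
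\begin{equation}\label{eq:upper}
R(x,q)\le x+h\min\{q,xq_c\}\qquad(x\ge1,\ 0\le q\le x).
\end{equation}
Moreover, $R(1,q)\ge1$ on $[0,q_c]$. By Lemma~\ref{lem:slopes}(ii) and \eqref{eq:En}, $R(1,q)/(E-q)$ is nondecreasing on $[0,E)$. Hence, for all $q\ge0$,
\begin{equation}\label{eq:lower}
\varphi(q)\ge\Delta-E(1+n)q,\qquad \varphi(q)+H\ge\min\Bigl\{E,\frac{E-q}{1-\beta}\Bigr\}.
\end{equation}
Let $J=[0,\Delta+\beta H]\subset[0,E]$. These bounds and the symmetry of $R$ show that
\begin{equation}\label{eq:J}
\varphi\le\Delta+E^2\beta H\ \text{ on }[0,1],\qquad \varphi(J)\subset J,\qquad \varphi(q)<Eq\ \text{ for }q>1.
\end{equation}

The map $\varphi$ need not be a contraction on $J$ when $E$ is close to $1$. The next lemma instead compares one sliding segment with the following one.

\begin{lemma}\label{lem:pair}
Let $E>1/2$, $q_0\in J$ and $q_1=\varphi(q_0)$. Then
\[
\frac{EN(1,q_1)}{I(1,q_1)}<\frac{\cD(1,q_0)}{I(1,q_0)}.
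\]
\end{lemma}
\begin{proof}
First the parameters are estimated. One has $\xg\le\Mg\le1/E<2$ and $\mu<(\log2)/\pi$, so $\mu\xg<1$. By \eqref{eq:graz}, $\tg>3\pi/2$. Thus $nE\le\nu<1/2$ and $\tg(1-\nu)>3\pi/2-\log2>4$. Lemma~\ref{lem:grazing} and $\log(1/E)\le(1-E)/\sqrt E$ now give
\begin{equation}\label{eq:nsmall}
n=\frac{\xg\log(1/E)}{\tg}<\frac{4(1-E)\sqrt{1-E^2}}{\tg}<(1-\nu)(1-E)\sqrt{1-E^2}.
\end{equation}

Consider the sliding arc from $(1,q_0)$, with exit amplitude $R$. Along it $q\le E$ and $nq\le\nu<1/2$. Therefore
\begin{gather*}
(\log(ds))'=2H-ns-\frac{nd^2+2\omega xq}s,\\
\frac{-2nq'}{1-nq}\ge n(s+d)-H,\qquad \frac{-\omega q'}{1+\omega q}\ge\omega x-H-\frac{\omega d}2.
\end{gather*}
The sum is nonnegative, since $x-2xq/s=xd/s\ge d/2$. So the quantity $ds(1-nq)^2/(1+\omega q)$ is nondecreasing. Its value at the exit is $R^2$, and \eqref{eq:nsmall} yields
\begin{equation}\label{eq:Rlow}
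(1-E)R\ge(1-E)(1-\nu)\sqrt{\frac{1-E^2}{1+\omega}}>\frac n{1+\omega}.
\end{equation}

Next define $u>0$ along the arc by
\[
u'=\frac{2Hu(1+H+\omega u)}I,\qquad u=R\ \text{ at the exit}.
\]
Equivalently, $(\log p(u))'=2H(1+H)/I$. By \eqref{eq:I} and $I\ge\omega d$, the function $Ip(u)$ is a minorant. Writing $u_0$ for the initial value of $u$, one gets $p(u_0)\le\cD(1,q_0)/I(1,q_0)$.

To estimate $u_0$, put $\hat u=x-Hq/(1+\omega q)$. Then
\[
I=(1+\omega q)(1+H+\omega\hat u),\qquad (1-nq)(1+\omega q)\hat u\le-q'\le(1+\omega q)\hat u.
\]
Wherever $u=\hat u$, it follows that
\[
(u-\hat u)'\ge N+\frac{H\hat u}{1+\omega q}\ge nxd+(1-H^2)q+(1-H)\omega xq>0.
\]
Since $u=\hat u$ at the exit, $u\le\hat u$ on the whole arc. Consequently
\[
u'\le\frac{2H\hat u}{1+\omega q}\le\frac{-2Hq'}{(1-nE)(1+\omega q)^2}.
\]
Integrating, and using $1-nE>E>1/2$,
\begin{equation}\label{eq:u0}
R-u_0\le\frac{2H}{1+\omega E}\le H\,\frac{2+\omega}{1+\omega}.
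\end{equation}

Finally, let $u_1=N(1,q_1)/(1+\omega)$, which may be assumed positive. By \eqref{eq:Rlow} and \eqref{eq:u0},
\[
u_1\le q_1-\frac{H-n}{1+\omega}=ER-H\,\frac{2+\omega}{1+\omega}+\frac n{1+\omega}\le u_0.
\]
Also
\[
I(1,q_1)=(1+\omega)(1+H+\omega u_1)-\omega n(1-q_1)\ge(1-n)(1+\omega)(1+H+\omega u_1).
\]
Since $E<1-n$ by \eqref{eq:nsmall}, one obtains $EN(1,q_1)/I(1,q_1)<p(u_1)\le p(u_0)$.
\end{proof}

\begin{proposition}\label{prop:interval}
The map $\varphi|_J$ has a unique fixed point $q_{\mathrm s}$, which attracts every point of $J$. It is positive if $H<E$ and zero if $H=E$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:slopes}(i) gives $\varphi'\le EH<1$. If $E\le1/2$, it also gives $\varphi'\ge-E(1+n)>-1$ on $J$, so $\varphi$ is a contraction.

Let $E>1/2$, and suppose that $\varphi(q_0)=q_1$ and $\varphi(q_1)=q_0$, possibly with $q_0=q_1$. Then $\varphi'(q_0)\varphi'(q_1)<1$. This is clear unless both factors are negative. In that case, since $\varphi'=-EN/\cD$, it follows by multiplying the inequalities of Lemma~\ref{lem:pair} for $q_0$ and for $q_1$.

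Thus $\varphi^2-\mathrm{id}$ has negative derivative at each of its zeros in $J$, and so it has only one. By Coppel's theorem \cite{Coppel}, if a continuous self-map of a compact interval has no point of least period two, then each of its orbits converges to a fixed point. The last assertion follows from $\varphi(0)=\Delta$.
\end{proof}

The launch of depth $q_{\mathrm s}<1$ is followed by one flight and a sliding segment, which is trivial when $H=E$. The segment ends at the $S$-image of the launch point. This defines the symmetric periodic orbit of Theorem~\ref{thm:global}(a).

\subsection{Crossing excursions}

A launch of negative depth $-y$ lands at the crossing point $(1,y)$, with $0<y\le H$. The subsequent \emph{excursion} consists of crossings and ends, if at all, at a landing $(x,-q)$ with $x=1+\xi\ge1$ and $q\ge0$. By Proposition~\ref{prop:diss} and \eqref{eq:Q},
\begin{equation}\label{eq:K1}
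\cQ(x,q)=(E\xi+\Delta/2)^2+q^2-\Delta q+2c\xi q\le(y+\Delta/2)^2-\Phi(y).
\end{equation}
Since $G'<1/E$, the ordinate of $F(1,y)$ is at most $Hy(E^{-1}+\epsilon)-\Delta\le2cy/E-\Delta$. Therefore
\begin{equation}\label{eq:K2}
(x,-q)=F(1,y)\qquad\text{or}\qquad 2cy\ge E\Delta.
\end{equation}
These two closed conditions force the next excursion to be smaller.

\begin{lemma}\label{lem:excursion}
Let $0<y\le H$, $x\ge1$ and $q\ge0$ satisfy \eqref{eq:K1} and \eqref{eq:K2}, and put $\hat q=ER(x,q)-H$. Then
\[
E\xi<y,\qquad q<\Delta+y\le E,\qquad \hat q>-y,\qquad \varphi>-y\ \text{ on }[0,\hat q].
\]
\end{lemma}
\begin{proof}
In the first alternative of \eqref{eq:K2}, $E\xi<y$ because $G'<1/E$. In the second, $E\xi\ge y$ would give $2c\xi\ge\Delta$, contrary to \eqref{eq:K1}. The bound on $q$ follows from $\cQ\ge(q-\Delta/2)^2$. If $\hat q<0$, then $w(R)=\Delta/2-\hat q>0$, and Lemma~\ref{lem:interface} with \eqref{eq:K1} gives $\hat q>-y$. The last assertion is proved in two cases. Both use $c\ge H\epsilon\ge EH$.

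\emph{Case $E\le3/5$.} Here $E(1+n)+Eh=E(1+\max\{n,H\})<1$. If $q>\Delta$, expansion of the square shows that
\[
\cQ\ge\bigl(E\xi+Eh(q-\Delta)+\Delta/2\bigr)^2.
\]
So $E\xi+Eh(q-\Delta)<y$, and this also holds when $q\le\Delta$. By \eqref{eq:upper}, $\hat q<\Delta(1+Eh)+y$. Since $E(1+n)(1+Eh)\le1$, the first bound in \eqref{eq:lower} gives the assertion.

\emph{Case $E>3/5$.} As in Lemma~\ref{lem:pair}, $\tg>3\pi/2$, so $\nu=\log(1/E)/\tg<1/9$. From \eqref{eq:der}, \eqref{eq:Eprime} and \eqref{eq:basic},
\begin{equation}\label{eq:small}
G'\le y/E^2,\qquad \cE'\le\nu,\qquad\chi'\le y/E+\nu.
\end{equation}
Put $v=E\xi+EHq$. It suffices to prove
\begin{equation}\label{eq:star}
v<y+\frac q{Ex}(H-y).
\end{equation}
Indeed, \eqref{eq:upper} gives $\hat q-\Delta\le E\xi+EH\min\{q,Ex\beta\}$. Regard the right side as a function of $\beta$. It is smaller than $y+\beta(H-y)$ at $\beta=0$ and, by \eqref{eq:star}, at $\beta=q/(Ex)$. It is affine between these values and constant afterward, so the inequality holds for all $\beta\ge0$. Hence $E-\hat q>(1-\beta)(H-y)$, and the second bound in \eqref{eq:lower} gives the assertion.

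Suppose first that $y<\Delta/2$. Then $y<E/3$ and $2cy<E\Delta$, so $(x,-q)=F(1,y)$. By \eqref{eq:small}, $E^2\xi\le y^2/2$ and $q\le\Delta+\nu y$. It follows that
\[
Ex-q\ge H-\nu y\ge\tfrac89y,\qquad x+Hq\le1+\tfrac1{18}+\tfrac14+\tfrac1{27}<\tfrac32.
\]
Thus $Exv=E^2\xi(x+Hq)+E^2Hq<y(Ex-q)+Hq$, which is \eqref{eq:star}.

Suppose now that $y\ge\Delta/2$. One may assume $v\ge y$. Put $\Theta=1+EH$ and $\varrho=y/E$. Expanding the square and using $\Delta\le E(1-EH)$,
\[
(v+\Delta/2)^2-\cQ\le\Theta q\bigl[\Delta-(1-EH)q\bigr]\le\Theta\Delta q(1-q/E).
\]
With \eqref{eq:K1}, this gives
\begin{equation}\label{eq:excess}
0\le(v-y)(2y+\Delta)\le\Theta\Delta q(1-q/E)-\Phi(y).
\end{equation}
In particular $\Delta>0$ and $q>0$. A lower bound for $\Phi$ is needed. One has $f\ge\Delta m\ge\Delta(1+\varrho/3)$. By \eqref{eq:small} and $\epsilon^2<E$, also $\psi'\ge\Theta-\nu-(1+H)\varrho$, where $(1+H)/\Theta\le(1+E)/(1+E^2)<5/4$. Since $\psi(0)=0$, for $0<\varrho\le1/3$
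\[
\Phi(y)\ge\Theta\Delta y\Bigl(1+\frac\varrho3\Bigr)\Bigl(\frac89-\frac{5\varrho}8\Bigr)\ge\frac{245}{324}\Theta\Delta y>\frac34\Theta\Delta y.
\]
As $\Phi$ is increasing and $q(1-q/E)\le E/4$, inequality \eqref{eq:excess} forces $\varrho<1/3$. Using $\Theta\Delta\le2y+\Delta$, it then yields
\[
v-y<q\Bigl(1-\frac qE-\frac{3y}{4q}\Bigr)\le q\bigl(1-\sqrt{3\varrho}\bigr)\le q\,\frac{1-3\varrho}{1+\varrho}\le q\,\frac{H-y}{Ex}.
\]
The last step uses $H-y\ge E-3y$ and $Ex<E+y$. This proves \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of part \textup{(a)} of Theorem~\ref{thm:global}]
Suppose first that a regular trajectory is eventually crossing-only. By \eqref{eq:rec} and $\cE G'<1$ (which, by Lemma~\ref{lem:planar} and \eqref{eq:basic}, holds even when the two factors are evaluated at different points), a positive increment $y_j-y_{j-1}$ is followed by one that is smaller by at least $f(y_j)$. A nonpositive increment is followed by a negative one. Since $f$ is increasing and positive, the ordinates eventually decrease, and their limit is a zero of $f$. Hence $H=E$ and the landings converge to $(1,0)$, as required.

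Otherwise there are infinitely many fold launches, with depths $q_j$. If $q_j\ge0$, then $q_{j+1}=\varphi(q_j)$. If $q_j<0$, then $q_{j+1}$ is the number $\hat q$ of Lemma~\ref{lem:excursion}, and $\hat q<1$ because $\varphi(1)=-H$. By \eqref{eq:J}, eventually $q_j<1$. If some $q_j$ lies in $J$, Proposition~\ref{prop:interval} gives convergence to the periodic orbit.

Assume that this never happens. By \eqref{eq:J}, a depth in $[0,1)$ is then followed by a negative depth. So the negative depths form an infinite sequence $-y^{(i)}$. Each $-y^{(i+1)}$ equals $\hat q$, or $\varphi(\hat q)$ with $\hat q\ge0$, where $\hat q$ belongs to the excursion from $y^{(i)}$. By Lemma~\ref{lem:excursion}, the sequence $y^{(i)}$ decreases and the triples $(y^{(i)},x,q)$ are bounded. If the limit of $y^{(i)}$ were positive, a limit triple would satisfy \eqref{eq:K1} and \eqref{eq:K2} and violate that lemma. Hence $y^{(i)}\to0$.

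If $\Delta>0$, then \eqref{eq:K2} gives $(x,q)\to(1,\Delta)$, and so $\hat q\to\varphi(\Delta)$. This limit is positive by \eqref{eq:lower}. It is smaller than $\max J$: for $\beta>0$ by \eqref{eq:J}, and for $\beta=0$ because $\varphi$ then decreases strictly from $\varphi(0)=\Delta$. Thus $\hat q\in J$ for large $i$, a contradiction.

If $\Delta=0$, then $(x,q)\to(1,0)$ and $\hat q\to0$. By Proposition~\ref{prop:diss} and \eqref{eq:Q}, the sum of $\Phi$ over the $i$th excursion is at most $(y^{(i)})^2$. All landings therefore converge to $(1,0)$, and the trajectory converges to the periodic orbit through the folds.
\end{proof}

\section{The exceptional set}\label{sec:null}

It remains to discard the trajectories that are not regular. The argument adapts \cite[Proposition~15]{Ferreira} to the three ranges of $H$.

\begin{proposition}\label{prop:null}
Under the hypotheses of Theorem~\ref{thm:global}, the trajectory of almost every point is regular.
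\end{proposition}
\begin{proof}
First, no trajectory meets the diagonal after a launch of depth $-y\le0$. For $H\ge\Hc$, it never slides again. For $H\le E$, Lemma~\ref{lem:excursion} and \eqref{eq:J} show that all later sliding entries have $q<1\le x$. For $H\in\cI$, all later landings have $V\le(y-L)^2<(1+L)^2$. On the other hand, \eqref{eq:w1}, \eqref{eq:Q} and the identity $\Phi(0)+w(1)^2=L^2$ give
\[
V(x,-x)\ge L^2-2c\xi+x^2+2x(L+c\xi)\ge(1+L)^2\qquad(x\ge1).
\]

Thus a launch leads to the diagonal only if its depth is mapped to $1$ by an iterate of $\varphi(q)=ER(1,q)-H$, through positive values. This map is analytic on $(0,1)$ and on $(1,\infty)$. It is nonconstant on each interval, since $R(1,q)>0$ there and $R(1,q)\to0$ as $q\to1$. Its fibers are therefore countable, and only countably many amplitudes lead to the diagonal.

By \eqref{eq:D}, $R$ is a submersion off the diagonal. So the sliding points that lead to the diagonal form a null subset of $\Sigma$. The same holds for crossing points, because $\det DF=\cE G'>0$ for $y>0$.

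Since the planar focus is expanding, every orbit in an open half-space reaches $\Sigma$, except on the stable line of the equilibrium. The orbits whose first contact is tangential lie in the surfaces swept out by the two fold lines. On the remaining points the first-contact map is a submersion, and preimages of null sets are null.
\end{proof}

This completes the proof of Theorem~\ref{thm:global}.

\section{Concluding remarks}

Zero divergence plays no role in the existence of crossing periodic orbits, which is decided by \eqref{eq:closure} throughout the symmetric class. The threshold for stability of the whole family is $\lambda+\mu=0$, where the reduced map becomes asymptotically area-preserving at infinity. For $0<\mu\le-\lambda$ with nonsingular sliding, the values $\Hg$ and $\Hc$ separate three almost-global regimes: a sliding cycle, a crossing cycle and escape.

Some parameter ranges remain unclassified. For $-\mu<\lambda<0$, Theorem~\ref{thm:crossing}(d) shows that the description above fails, but it determines neither the number of crossing periodic orbits nor the attractor. The dynamics with sliding is also not classified when $\lambda>0$, when $\mu\le0$, or when pseudo-equilibria are present.

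\end{document}
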